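\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ent}{Ent}

\title{Variational limits of $k$-NN graphs in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

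\begin{document}

\begin{abstract}
We study $k$-NN graphs on $n$ samples from a probability measure on an infinite dimensional Hilbert space. The measure has a continuous density, bounded above and below, with respect to an arbitrary nondegenerate Gaussian measure. Under the condition $\log n\ll k\ll n$ known from finite dimensions, we prove that the graph total variation and the graph Dirichlet energy almost surely $\Gamma$-converge to their continuum counterparts, and that sequences of bounded norm and energy are precompact. It follows that optimal Cheeger cuts converge, as do the eigenvalues and eigenvectors of the graph Laplacians. For Gaussian data the limiting cut is a principal half-space and the limiting operator is an Ornstein--Uhlenbeck operator. The scaling is explicit, and no decay rate is imposed on the covariance.
\end{abstract}

\maketitle

\noindent\textbf{\textit{Keywords---}} $k$-NN graph, functional data, Gaussian measure, Gamma-convergence, Cheeger cut, spectral clustering.

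\section{Introduction}

Graph-based clustering only needs distances between data points, so it applies to curves, images and random fields as readily as to vectors. The theory identifying what it computes on large samples is, however, finite dimensional. For a density $\rho$ on a bounded domain of $\R^d$, $d\ge3$, Garc\'ia Trillos \cite{GT} showed that Cheeger cuts of the $k$-nearest neighbor ($k$-NN) graph converge to Cheeger sets for the perimeter with weight $\rho^{1-1/d}$, as long as
\begin{equation}\label{kn}
k/\log n\to\infty,\qquad k/n\to0 .
\end{equation}
The dimension does not appear in \eqref{kn}, and the introduction of \cite{GT} raises the problem of extending the theory to a Gaussian measure on a Hilbert space. In this paper we solve that problem, for Cheeger cuts and for spectral clustering, under the same condition \eqref{kn}.

As an illustration, sample $n$ Brownian paths on $[0,1]$ and form their $k$-NN graph for the $L^2$ distance. Our results say that, with probability one, the optimal Cheeger cut asymptotically sorts the paths by the sign of $\int_0^1x(s)\sin(\pi s/2)\,ds$. They also say that the eigenvalues of the random walk Laplacian of the graph, multiplied by $\frac{128}{9\pi^2}\log^2(n/k)$, converge in order and with multiplicity to the finite sums
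\[
\sum_j\alpha_j\big(j-\tfrac12\big)^2,\qquad \alpha_j\in\{0,1,2,\dots\}.
\]
No outlying points and no eigenvalues need to be discarded. For a general data distribution $\nu$ in our class, the limiting energies are $\int|\nabla u|\,d\nu$ and $\int|\nabla u|^2d\nu$.

The closest earlier result that we know of is due to Zhong, Korolev and Thorpe \cite{ZKT}, who prove pointwise convergence of a graph Dirichlet energy for Gaussian data in a Hilbert space. Pointwise convergence concerns one function at a time. Convergence of minimizers and of spectra requires lower bounds valid for all functions on the graph at once. To our knowledge, ours are the first results of this kind for neighborhood graphs on infinite dimensional data.

The proof in \cite{GT} transports $\nu$ to the sample while moving every point by much less than the distance to its neighbors. It also uses that these distances are comparable throughout the domain. We have neither tool. Moreover, in high dimensions a small set of \emph{hubs} can receive most of the edges \cite{RNI}, so the neighbors of a typical point need not be typical. Since the spectral gap tends to zero, additive error bounds for the adjacency matrix do not suffice either.

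We work instead with a \emph{semi-discrete} energy, the expected oscillation of a function over the sample neighbors of a fresh point $x\sim\nu$. Log-concavity shows that this energy controls the gradient of an interpolant, in a metric that adapts to $x$. We prove a Faber--Krahn inequality for this metric, and deduce that no single $x$ has much influence on the energy. Matrix concentration then bounds the semi-discrete energy by the graph energy up to a factor $1+o(1)$. The exact constant is found last, by a second interpolation along lines.

Several ingredients come from earlier work. The variational framework, and the passage from $\Gamma$-convergence to consistency, are those of \cite{GS1,GS2,GSBLB}. Interpolation by kernels that are quadratic in the distance follows Burago, Ivanov and Kurylev \cite{BIK}. Sampling of quadratic forms with small leverage underlies the sparsification theorem of Spielman and Srivastava \cite{SS}, and decoupling is combined with matrix concentration for high dimensional geometric graphs in \cite{FZ}. Gaussian small balls with random centers were studied by Dereich and Lifshits \cite{DL}.

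We close with some further literature in finite dimensions. Pointwise limits of $k$-NN Laplacians were obtained in \cite{THJ}, and spectral convergence with rates on compact manifolds in \cite{CG}. Cheeger cuts of $\eps$-graphs are treated in \cite{GSBLB,MP,GMT}. Ding and Hu \cite{DH} consider $\eps$-graphs on Gaussian samples in $\R^d$, with $d$ fixed and typical degrees polynomial in $n$. They identify the low eigenvalues that remain after those near zero are removed.

\subsection{Outline} Section \ref{setup} contains the assumptions, the main theorems, examples and background. Section \ref{proofs} contains the proofs. Two facts about the continuum energies are proved in the Appendix.

\section{Set-up and main results}\label{setup}

Let $H$ be an infinite dimensional separable real Hilbert space, with inner product $x\cdot y$ and norm $|x|$. Let $\gamma$ be a centered nondegenerate Gaussian measure on $H$. Its covariance $\mathsf C$ has an orthonormal eigenbasis $(e_j)$, with eigenvalues
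\[
\lambda_1\ge\lambda_2\ge\dots>0,\qquad \textstyle\sum_j\lambda_j<\infty .
\]
The coordinates $\xi_j(x):=x\cdot e_j/\sqrt{\lambda_j}$ are independent standard normal variables under $\gamma$. The data $\x_1,\x_2,\dots$ are i.i.d.\ samples from the probability measure $\nu=\rho\gamma$, where $\rho:H\to\R$ is continuous and
\[
0<\rho_{\min}\le\rho\le\rho_{\max}<\infty .
\]
Put $X_n:=\{\x_1,\dots,\x_n\}$, with empirical measure $\nu_n$. The graph $G_n$ has an edge between two points of $X_n$ if at least one of them is among the $k=k_n$ nearest neighbors of the other. Its edge set $E_n$ satisfies $nk/2\le|E_n|\le nk$. \emph{These assumptions and \eqref{kn} are in force throughout.}

\subsection{Graph energies and energies in the continuum}
Define the length scale $\eps_n:=\bar t_n^{\,-1/2}$, where $\bar t_n$ is the unique solution $t>0$ of
\begin{equation}\label{scale}
\frac12\sum_{j}\Big[\log(1+t\lambda_j)-\frac{t\lambda_j}{(1+t\lambda_j)^2}\Big]=\log\frac n{k_n}.
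\end{equation}
Let $\xi$ denote a standard normal variable and set $\sigma_q:=\E|\xi|^q$, so that $\sigma_1=\sqrt{2/\pi}$ and $\sigma_2=1$. For $q\in\{1,2\}$ and $u:X_n\to\R$ we write $u_i=u(\x_i)$ and define
\[
\cE_{n,q}(u):=\frac1{\sigma_q\,\eps_n^q\,|E_n|}\sum_{\{i,j\}\in E_n}|u_i-u_j|^q .
\]
This is the graph total variation if $q=1$, and the graph Dirichlet energy if $q=2$.

\begin{definition}
Let $\cC$ be the space of smooth functions of finitely many coordinates that are bounded together with their derivatives. For $u\in L^q(\nu)$ set
\[
\cE_q(u):=\inf\Big\{\liminf_{l\to\infty}\int|\nabla\varphi_l|^q\,d\nu\ :\ \varphi_l\in\cC,\ \varphi_l\to u\text{ in }L^q(\nu)\Big\},
\]
where $\nabla$ is the gradient in $H$. The perimeter of a Borel set $A$ is $\Per(A):=\cE_1(\one_A)$.
\end{definition}

The discrete and continuum Cheeger problems, over sets of measure strictly between $0$ and $1$, are
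\[
\Ch_n:=\min_{A\subset X_n}\frac{\#\{\text{edges between $A$ and $A^c$}\}}{|E_n|\min\{\nu_n(A),\nu_n(A^c)\}},\qquad
\Ch(\nu):=\inf_{A\subset H}\frac{\Per(A)}{\min\{\nu(A),\nu(A^c)\}} .
\]
When $\nu=\gamma$, the form $\cE_2$ belongs to the Ornstein--Uhlenbeck operator $-\sum_j(\partial_j^2-\lambda_j^{-1}(x\cdot e_j)\partial_j)$. Its eigenfunctions are products of Hermite polynomials, with eigenvalues $\sum_j\alpha_j/\lambda_j$. By comparison with this case, $\cE_2$ is always a closed form on $L^2(\nu)$ with discrete spectrum $0=\mu_1<\mu_2\le\cdots$.

\subsection{Main results}
Functions on $X_n$ are compared with functions on $H$ in the $TL^q$ sense, recalled in Section \ref{prelim}. Sets are identified with their indicator functions.

\begin{theorem}[Cheeger cuts]\label{thmcut}
With probability one, $\Ch_n/\eps_n\to\sqrt{2/\pi}\,\Ch(\nu)$. Moreover, every sequence of optimal sets for $\Ch_n$ is precompact in $TL^1$, and its limit points are optimal sets for $\Ch(\nu)$.
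\end{theorem}

Let $\mathsf D_n$ and $\mathsf A_n$ be the degree and adjacency matrices of $G_n$, and let $\hat\nu_n:=\frac1{2|E_n|}\sum_i\deg(\x_i)\delta_{\x_i}$.

\begin{theorem}[Spectra]\label{thmspec}
With probability one, for every $l$, the $l$-th smallest eigenvalue of each of the matrices
\[
\frac{n}{|E_n|\eps_n^2}(\mathsf D_n-\mathsf A_n),\qquad \frac2{\eps_n^2}(\mathrm{Id}-\mathsf D_n^{-1}\mathsf A_n)
\]
converges to $\mu_l$. Choose corresponding eigenvectors that are orthonormal in $L^2(\nu_n)$ for the first matrix, or in $L^2(\hat\nu_n)$ for the second. Then every subsequence has a further subsequence along which these converge in $TL^2$ to orthonormal eigenfunctions of $\cE_2$ with eigenvalues $\mu_1,\mu_2,\dots$
\end{theorem}

Both theorems are consequences of the next two.

\begin{theorem}[$\Gamma$-convergence]\label{thmgamma}
Let $q\in\{1,2\}$. With probability one, the following hold for every $u\in L^q(\nu)$.
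\begin{enumerate}[(i)]
\item If $u_n\to u$ in $TL^q$, then $\liminf_n\cE_{n,q}(u_n)\ge\cE_q(u)$.
\item There exist $u_n\to u$ in $TL^q$ with $\limsup_n\cE_{n,q}(u_n)\le\cE_q(u)$. If $q=1$ and $u$ is an indicator function, the $u_n$ can be taken to be indicator functions.
\end{enumerate}
\end{theorem}

\begin{theorem}[Compactness]\label{thmcomp}
Let $q\in\{1,2\}$. With probability one, every sequence satisfying $\sup_n\big(\|u_n\|_{L^q(\nu_n)}+\cE_{n,q}(u_n)\big)<\infty$ is precompact in $TL^q$.
\end{theorem}

\begin{remark}
The scale $\eps_n$ is not the length of a typical edge. By Lemma \ref{local}, it is the size of the increment of any one fixed coordinate along such an edge, and the edge itself is much longer. The limit $\cE_1$ is what one obtains by formally setting $d=\infty$ in the weight $\rho^{1-1/d}$ of \cite{GT}.
\end{remark}

\begin{remark}
Since $\mu_2>0$, Theorem \ref{thmspec} implies that $G_n$ is almost surely connected for large $n$. We do not obtain rates of convergence, and we make no claim about $k=O(\log n)$.
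\end{remark}

\subsection{Examples}

\begin{example}[Gaussian data]\label{exgauss}
Let $\nu=\gamma$. We show in the Appendix that $\Ch(\gamma)=\sqrt{2/(\pi\lambda_1)}$, and that the optimal sets are the half-spaces $\{x\cdot\tau>0\}$ with $\mathsf C\tau=\lambda_1\tau$, $|\tau|=1$. Hence $\Ch_n\sim2\eps_n/(\pi\sqrt{\lambda_1})$. If $\lambda_1>\lambda_2$, the first nontrivial eigenvector converges, up to sign, to the first principal component $\xi_1$.
\end{example}

\begin{example}[Brownian paths]
For Wiener measure on $L^2(0,1)$ we have $\lambda_j=\pi^{-2}(j-\frac12)^{-2}$ and $\prod_j(1+t\lambda_j)=\cosh\sqrt t$. The left side of \eqref{scale} equals $\frac12(1-(t\partial_t)^2)\log\cosh\sqrt t\sim\frac38\sqrt t$. Thus $\eps_n\sim3/(8\log(n/k))$, which gives the statements in the Introduction.
\end{example}

\begin{example}[Non-Gaussian data]
The theorems cover Bayesian posteriors with a Gaussian prior and a bounded continuous log-likelihood. They also cover path measures with $\rho(x)\propto\exp(-\int_0^1V(x(s))\,ds)$ relative to Brownian motion or the Brownian bridge, for $V$ bounded and continuous. Such measures can have several well separated modes.
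\end{example}

\subsection{Preliminaries}\label{prelim}
Following \cite{GS1}, we say that $u_n\in L^q(\nu_n)$ converges to $u\in L^q(\nu)$ in $TL^q$ if there are couplings of $\nu_n$ and $\nu$ under which the integral of $\min\{|x-y|,1\}+|u_n(x)-u(y)|^q$ tends to zero. Norms then converge, and so do inner products if $q=2$.

Fix a countable $\mathbb Q$-algebra $\cC_0\subset\cC$ that contains $1$ and is dense in $\cC$ for the norm $\|\varphi\|_{L^2(\nu)}+\|\nabla\varphi\|_{L^2(\nu)}$. Almost surely $\nu_n\to\nu$ weakly. On this event, the triangle inequality shows that $u_n\to u$ in $TL^q$ if and only if, for some constant $C$,
\begin{equation}\label{TL}
\limsup_n\|u_n-\varphi\|_{L^q(\nu_n)}\le C\|u-\varphi\|_{L^q(\nu)}\qquad\text{for all }\varphi\in\cC_0 .
\end{equation}

Given $N$, write $x=(x',x'')$ with $x'\in H_N:=\operatorname{span}(e_1,\dots,e_N)$ and $x''\perp H_N$. Accordingly $\gamma=\gamma'\otimes\gamma''$. Let $\mathfrak g_N$ be the Lebesgue density of $\gamma'$. Then
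\[
\nu=c_N\,m,\qquad\text{where } c_N(x):=\rho(x)\mathfrak g_N(x'),\quad m:=dx'\otimes\gamma'' .
\]
Define
\[
\cE^N_q(u;\rho):=\int\Big(\int_{H_N}\rho\,\mathfrak g_N\,|\nabla'u|^q\Big)d\gamma''(x'').
\]
Here $\nabla'u$ is the distributional gradient of $u(\cdot,x'')$. The inner integral is infinite unless this function is locally $BV$ (if $q=1$) or locally $W^{1,2}$ (if $q=2$). The next lemma is proved in the Appendix.

\begin{lemma}\label{relax}
For every $u\in L^q(\nu)$ we have $\cE_q(u)=\sup_N\cE_q^N(u;\rho)$.
\end{lemma}

For a locally Lipschitz $f:H\to\R$, we denote by $\nabla f$ the vector of its partial derivatives, which exist $\gamma$-a.e. Besides the scalar inequalities of Bernstein and Hoeffding, we use the following standard facts.
\begin{enumerate}[(F1)]
\item The measure $\gamma$ is log-concave. For $q\in\{1,2\}$ it satisfies the Poincar\'e inequality $\|f-\int f\,d\gamma\|_{L^q(\gamma)}\le C\|\mathsf C^{1/2}\nabla f\|_{L^q(\gamma)}$ with a universal $C$. In finite dimensions, $W^{1,q}(\gamma')$ embeds compactly in $L^q(\gamma')$. See \cite{Bog,BGL}.
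\item A log-concave density on $\R$ with standard deviation $\sigma$ has maximum comparable to $1/\sigma$, and its modes lie within $C\sigma$ of its mean. The constants are universal; see \cite[Section 5]{LV}.
\item Let $Y_i$ be independent centered symmetric matrices of size at most $n$, with $\|Y_i\|\le a$ and $\|\sum\E Y_i^2\|\le v$. Then $\P(\|\sum Y_i\|\ge r)\le2n\exp(-r^2/(2v+2ar/3))$; see \cite{Tropp}.
\item The $L^l$ norm, $l\ge1$, of the supremum of the absolute value of a centered empirical process is at most twice that of its Rademacher symmetrization. Composing each summand of a Rademacher process with a $1$-Lipschitz function vanishing at $0$ increases this norm by a factor of at most $2$. See \cite[Lemma 6.3, Theorem 4.12]{LT}.
\end{enumerate}

\section{Proofs of Theorems}\label{proofs}

We take $n$ large and often omit it from the notation. Put
\[
L:=\log(n/k)\to\infty,\qquad \eta:=(\log n/k)^{1/4}\to0 .
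\]
Constants $c,C$ may depend on $\nu$ and on parameters declared fixed, but not on $n$, on the point $x$, or on the functions $u,v$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-a})$ for every $a$. A failure probability $e^{-c\eta^2k}$ is of this kind. By the Borel--Cantelli lemma, such events almost surely hold for all large $n$.

\subsection{Small Gaussian balls}
For $t>0$ put $a_j=a_j(t):=t\lambda_j/(1+t\lambda_j)$ and $A(t):=\sum_ja_j^2$. The function $A$ increases to infinity, because $H$ is infinite dimensional. Define
\begin{align*}
K(t,x)&:=\tfrac12\sum_j\big[-\log(1-a_j)-a_j+a_j^2\xi_j(x)^2\big],\\
D(t,x)&:=t\partial_tK(t,x)=\sum_j\big[\tfrac12a_j^2+a_j^2(1-a_j)\xi_j(x)^2\big].
\end{align*}
These series converge for every $x\in H$. Term by term,
\begin{equation}\label{KD}
K\ge A/4,\qquad D\ge A/2,\qquad |t\partial_t\log D|\le2 .
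\end{equation}
Let $t_\ell(x)$ be the solution of $K(t,x)=\ell$, and put $t(x):=t_L(x)$. Equation \eqref{scale} says that $\bar K(\bar t)=L$, where $\bar K(t):=\int K(t,x)\,d\gamma=K(t,0)+A(t)/2$. We will measure gradients in the norms
\[
|h|_t^2:=\sum_j\frac{\lambda_j}{1+t\lambda_j}(h\cdot e_j)^2 .
\]

\begin{lemma}\label{scales}
\begin{enumerate}[(i)]
\item $\inf\{D(t,x):K(t,x)\ge\ell\}\to\infty$ as $\ell\to\infty$.
\item $\bar t\to\infty$ and $\bar t=(n/k)^{o(1)}$. For every $x$, we have $t(x)\le e\bar t$ and $A(t(x))\le4L$.
\item $t(\cdot)/\bar t\to1$ in $\gamma$-probability, and $\min\{\bar t/t(\cdot),\bar t\}$ is bounded in $L^4(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix a large $t_0$. If $t\ge t_0$, then $D\ge A(t_0)/2$. If $t\le t_0$ and $K(t,x)\geq \ell$, then $D\ge2(\ell-K(t_0,0))/(1+t_0\lambda_1)$.

(ii) The claims on $\bar t$ follow from $t\bar K'(t)\ge A(t)/2\to\infty$. The others follow from \eqref{KD} and from $K(e\bar t,x)\ge K(\bar t,0)+A(\bar t)/2=L$.

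(iii) Under $\gamma$, the variable $K(\bar t,\cdot)$ has mean $L$ and variance at most $A(\bar t)/2$. Since $D(t,x)\ge cA(\bar t)$ for $t\ge\bar t/e$, the first claim follows. Next,
\[
\int e^{(K(t,x)-\bar K(t))/2}d\gamma=\prod_je^{-a_j^2/4}(1-a_j^2/2)^{-1/2}\le e^{A(t)/8},
\]
and $L-\bar K(t)\ge\frac12A(t)\log(\bar t/t)$ for $t\le\bar t$. Choose $t_0$ with $A(t_0)\ge40$. For $t_0\le t\le\bar t/e$, Markov's inequality gives
\[
\gamma\{t(\cdot)<t\}=\gamma\{K(t,\cdot)>L\}\le(t/\bar t)^{A(t)/8}\le(t/\bar t)^5 .
\]
Hence $\gamma\{\bar t/t(\cdot)>r\}\le Cr^{-5}$ for all $r\le\bar t$.
\end{proof}

Let $B_s(x):=\{y:\frac12|y-x|^2<s\}$ and $\Phi(x,s):=-\log\gamma(B_s(x))$. By log-concavity, $\Phi$ is convex on $H\times(0,\infty)$. It is continuous, and it decreases strictly from $\infty$ to $0$ in $s$. Its subgradients can therefore be written as $(\theta(x-b),-\theta)$, with $\theta>0$ and $b\in H$.

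\begin{lemma}\label{balls}
Fix $C_*$ and suppose $|\Phi(x,s)-L|\le C_*$. Let $(\theta(x-b),-\theta)$ be a subgradient of $\Phi$ at $(x,s)$. Let $Y$ have law $\gamma(\,\cdot\mid B_s(x))$ and mean $\bar y$. Then, uniformly in $x\in H$ and $s$:
\begin{enumerate}[(i)]
\item $\theta=(1+o(1))\,t(x)$;
\item $\P(\tau\cdot(Y-b)\ge r)\le e^{-\theta r^2/2}$ for all unit vectors $\tau$ and all $r\ge0$;
\item $|e_j\cdot(x-b)|\le C\theta^{-1/2}(1+|\xi_j(x)|)$ for all $j$;
\item $\E e^{h\cdot(Y-\bar y)}\le\exp(C|h|_{t(x)}^2)$ for all $h\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let
\[
\Lambda(t):=-\log\int e^{-t|y-x|^2/2}d\gamma(y)=\tfrac12\sum_j\big[\log(1+t\lambda_j)+a_j\xi_j(x)^2\big].
\]
Then $K=\Lambda-t\Lambda'$ and $D=-t^2\Lambda''$. The function $f(r):=\theta\exp(\Lambda(\theta)-\theta r-\Phi(x,r))$ is a log-concave probability density on $(0,\infty)$ with a mode at $s$. Its Laplace transform at $z$ is $\frac{\theta}{\theta+z}e^{\Lambda(\theta)-\Lambda(\theta+z)}$. So its mean is $\Lambda'(\theta)+1/\theta$ and its variance is $(1+D(\theta,x))/\theta^2$. By (F2),
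\[
\Phi(x,s)=\Lambda(\theta)-\theta s+\log(\theta/f(s))=K(\theta,x)+O\big(\sqrt{1+D(\theta,x)}\big).
\]
Together with Lemma \ref{scales}(i), this forces $D(\theta,x)\to\infty$ uniformly. By \eqref{KD}, multiplying $\theta$ by $e^{\pm r}$ moves $K$ up or down by at least $re^{-2r}D(\theta,x)$. For fixed $r>0$ this eventually exceeds $|K(\theta,x)-L|$, which proves (i).

(ii) Let $h=r\tau$. If $y\in B_s(x)$ and $h\cdot(y-b)\ge|h|^2$, then expanding the square shows that $y\in B_{\tilde s}(x+h)$, where $\tilde s:=s+h\cdot(x-b)-\frac12|h|^2$. If $\tilde s\le0$ this ball is empty. Otherwise the subgradient inequality gives $\Phi(x+h,\tilde s)\ge\Phi(x,s)+\theta r^2/2$.

(iii) By (ii), $|\bar y-b|\le C\theta^{-1/2}$. The Cameron--Martin formula gives $\partial_j\Phi=e_j\cdot\bar y/\lambda_j$, and this must equal $\theta e_j\cdot(x-b)$. Hence $(1+\theta\lambda_j)\,e_j\cdot(x-b)=e_j\cdot x+O(\theta^{-1/2})$. Now use $1+\theta\lambda_j\ge2\sqrt{\theta\lambda_j}$.

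(iv) By (ii), the left side is at most $e^{C|h|^2/\theta}$. By the Cameron--Martin formula,
\[
\log\E e^{h\cdot Y}-\tfrac12\mathsf Ch\cdot h=\Phi(x,s)-\Phi(x-\mathsf Ch,s).
\]
This is concave in $h$, so the left side of (iv) is also at most $e^{\mathsf Ch\cdot h/2}$. Split the coordinates of $h$ according to whether $\theta\lambda_j\ge1$, and apply the Cauchy--Schwarz inequality and (i).
\end{proof}

We next prove a Faber--Krahn inequality for the weighted energy
\[
\cD(f):=\int|\nabla f(x)|^2_{t(x)}\,d\gamma(x).
\]

\begin{proposition}\label{FK}
There is $s_0>0$ such that, for $1\le r\le s_0n/k$ and every bounded locally Lipschitz $f$,
\begin{equation}\label{nash}
\|f\|_{L^2(\gamma)}^2\le C\sqrt r\,\cD(f)+\frac{2n}{rk}\|f\|^2_{L^1(\gamma)} .
\end{equation}
Moreover, $\|f\|^2_{L^2(\gamma)}\le C\frac nk\cD(f)$ if $\int f\,d\gamma=0$.
\end{proposition}

\begin{proof}
We may assume $\cD(f)<\infty$. The last claim follows from (F1) and Lemma \ref{scales}(ii).

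\textbf{Step 1.} The Euclidean logarithmic Sobolev inequality on $\R$ (see \cite{BGL}) states that $\int g^2\log g^2\le2\alpha\int g'^2-\frac12\log(2\pi\alpha)-1$ whenever $\int g^2=1$ and $\alpha>0$. Let $g$ be $f$ times the square root of the standard normal density. Integration by parts gives, for $f=f(\xi)$,
\[
\Ent(f^2)\le2\alpha\,\E f'^2+\E\big[f^2\big(\tfrac12(1-\alpha)\xi^2+\alpha-1-\tfrac12\log\alpha\big)\big],
\]
where $\Ent(f^2)=\E[f^2\log(f^2/\E f^2)]$. Take $\alpha=1-a_j^2\le2(1-a_j)$. Since $\log(1+a_j)\ge a_j-2a_j^2$, the factor multiplying $f^2$ is at most the $j$-th term of $K$. Subadditivity of entropy now yields, for every $t>0$,
\begin{equation}\label{LSI}
\Ent_\gamma(f^2)\le4\int|\nabla f|_t^2\,d\gamma+\int K(t,x)f^2\,d\gamma .
\end{equation}

\textbf{Step 2.} Suppose $\gamma\{f\ne0\}\le rk/n$, and put $\ell:=L-\log r-1$. By Lemma \ref{scales}(i), taking $s_0$ small ensures that $D\ge D_0$ wherever $K\ge\ell$, with $D_0\ge2$ as large as we wish. Implicit differentiation gives
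\[
|\nabla\log t_\ell|_{t_\ell}^2=D^{-2}\sum_j(1-a_j)a_j^4\xi_j^2\le1/D_0 .
\]
We localize with a quadratic partition of unity. Let $\chi(z):=\sin(\pi z/2)\one_{[0,2]}(z)$ and $f_i:=\chi(\log t_\ell-i)f$, so that $\sum_{i\in\mathbb Z}f_i^2=f^2$. Where $f_i\neq0$ we have $e^i\le t_\ell\le e^{i+2}$, and in particular $K(e^i,x)\le\ell$. On the other hand, Jensen's inequality and the bound on the support give $\Ent_\gamma(f_i^2)\ge(\ell+1)\int f_i^2\,d\gamma$. So \eqref{LSI} with $t=e^i$ implies $\int f_i^2\,d\gamma\le4e^2\int|\nabla f_i|^2_{t_\ell}d\gamma$. Summing over $i$,
\[
\int f^2d\gamma\le C\int|\nabla f|_{t_\ell}^2d\gamma+\frac C{D_0}\int f^2d\gamma
\]
with a universal $C$. For large $D_0$ the last term can be absorbed. Since $D_0\ge2$, we also have $t_\ell\le t_L\le e^{(L-\ell)/2}t_\ell$. Hence $\int f^2d\gamma\le C\sqrt r\,\cD(f)$.

\textbf{Step 3.} For general $f$, apply Step 2 to $(|f|-a)_+$ with $a=\frac n{rk}\|f\|_{L^1(\gamma)}$, and use $f^2\le(|f|-a)_+^2+2a|f|$.
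\end{proof}

\subsection{Local structure of the graph}
Let $p$ be one of the two numbers $p^\pm:=(1\pm\eta)k/n$. Define
\[
U(x,y):=\frac1p\,\nu\big(B(x,|x-y|)\big),\qquad \cB(x):=\{y:U(x,y)<1\},
\]
where $B(x,r)$ is the open ball of radius $r$. Thus $\cB(x)$ is the ball about $x$ of $\nu$-measure $p$. Let $G^\pm$ be the graph that joins $\x_i$ and $\x_j$ when $\x_j\in\cB(\x_i)$ or $\x_i\in\cB(\x_j)$. Bernstein's inequality for the number of points in each $\cB(\x_i)$ shows that $G^-\subset G_n\subset G^+$ w.o.p.

We share each edge between its endpoints by setting
\[
\omega(x,y):=w\big(U(x,y),U(y,x)\big),\qquad w(a,b):=\frac{(1-a)_+}{(1-a)_++(1-b)_+},\qquad \frac00:=0 .
\]
Then $\omega(x,\cdot)$ vanishes outside $\cB(x)$, and $\omega(x,y)+\omega(y,x)$ is the indicator of an edge. Put
\[
\beta_n(x):=\frac1p\int\omega(x,y)\,d\nu(y)\in[0,1],\qquad\bar\beta_n:=\int\beta_n\,d\nu .
\]
The probability of an edge is $2p\bar\beta_n$. Hence $\bar\beta_n\in[\frac12,1]$, and its values for $p^+$ and $p^-$ differ by $O(\eta)$. We will not need to know whether $\bar\beta_n$ converges.

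Given $N$ and $c>0$, define $U^\circ$, $\omega^\circ$ and $\beta_n^\circ$ in the same way, with $c\,m$ in place of $\nu$. The measure $m$ is invariant under translations along $H_N$. Therefore $U^\circ(x,y)$ and $\omega^\circ(x,y)$ depend only on $x''$, $y''$ and $|x'-y'|$, and $\beta_n^\circ=\beta^\circ_n(x'',c)$. Also, $U^\circ(x,\cdot)$ pushes $\frac cpm$ forward to Lebesgue measure on $(0,\infty)$.

If $\tilde a/a$ and $\tilde b/b$ are within $\zeta\le1/16$ of $1$, then
\begin{equation}\label{stab}
|w(a,b)-w(\tilde a,\tilde b)|+|\one_{a<1}-\one_{\tilde a<1}|\le C\sqrt\zeta\,\one_{a\le2}+2\cdot\one_{|a-1|\le\sqrt\zeta}.
\end{equation}
With $a=U^\circ(x,y)$, the right side has integral $O(\sqrt\zeta)$ against $\frac cp\,dm(y)$. Now fix $x$ and take $c=c_N(x)$. On shrinking neighborhoods of $x$ we have $\nu=(1+o(1))\,c\,m$, and therefore $U=(1+o(1))U^\circ$. Balls of measure $O(p)$ whose centers tend to $x$ do shrink, since $\nu$ and $m$ have full support. It follows from \eqref{stab} that
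\begin{equation}\label{beta}
\begin{gathered}
|\beta_n^\circ(x'',c)-\beta_n^\circ(x'',\tilde c)|\le C|\log(c/\tilde c)|^{1/2}\quad\text{with a universal }C,\\
\beta_n(x)-\beta^\circ_n(x'',c_N(x))\to0\quad\text{uniformly on compact sets}.
\end{gathered}
\end{equation}

Call a sequence $(x_n)$ \emph{regular} if it converges in $H$ and $t(x_n)/\bar t\to1$. Adding a convergent sequence in $H_N$ changes $K(t,x_n)$ by $O(1)$, so it preserves regularity by Lemma \ref{scales}(i). Lemma \ref{scales}(iii) therefore gives the following.
\begin{itemize}
\item[(R)] Every subsequence has a further subsequence along which, for $\gamma''$-a.e.\ $x''$, all convergent sequences of the form $(x_n',x'')$ are regular.
\end{itemize}

\begin{lemma}\label{local}
\begin{enumerate}[(i)]
\item $\int f\,(\beta_n-\bar\beta_n)\,d\gamma\to0$ for every $f\in L^1(\gamma)$.
\item Let $(x_n)$ be regular, let $\tau\in\bigcup_NH_N$ be a unit vector, and let $f:\R\to\R$ be bounded and continuous. Then
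\[
\frac1p\int\omega(x_n,y)\,f\Big(\frac{\tau\cdot(y-x_n)}\eps\Big)d\nu(y)=\beta_n(x_n)\,\E f(\xi)+o(1).
\]
The same holds with $\one_{\cB(x_n)}(y)$ and $1$ in place of $\omega(x_n,y)$ and $\beta_n(x_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Subtracting a multiple of $\rho$ from $f$, we may assume $\int f\,d\gamma=0$. By approximation, we may also assume that $f$ is bounded and depends only on the first $N_0$ coordinates. Let $\tilde\rho$ be the conditional expectation of $\rho$ given these coordinates, and let $N>N_0$. By \eqref{beta}, replacing $\beta_n$ by $\beta_n^\circ(x'',\tilde\rho\,\mathfrak g_N)$ changes the integral by at most $C\int|\log(\rho/\tilde\rho)|^{1/2}d\gamma+o(1)$.

Up to an additive constant, $\log(\tilde\rho\,\mathfrak g_N)=\log(\tilde\rho\,\mathfrak g_{N_0})-\Sigma_N$, where $\Sigma_N:=\frac12\sum_{N_0<j\le N}\xi_j^2$. The total variation distance between the laws of $\Sigma_N$ and of any fixed translate of it tends to zero as $N\to\infty$. Hence the conditional expectation of $\beta^\circ_n(x'',\tilde\rho\,\mathfrak g_N)$ given the first $N_0$ coordinates differs from a constant by a term that tends to zero in $L^1(\gamma)$ as $N\to\infty$, uniformly in $n$. Let $n$, then $N$, then $N_0$ tend to infinity.

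(ii) Take $N$ even with $\tau\in H_N$, and let $c=c_N(\lim x_n)$. By \eqref{stab} we may replace $\omega,U,\nu$ by $\omega^\circ,U^\circ,c\,m$. Write $\{U^\circ(x_n,\cdot)<1\}=B_{s_n}(x_n)$. Then $\Phi(x_n,s_n)=L+O(1)$. By Lemma \ref{balls}(i) and regularity, $\Phi(x_n,\cdot)$ has slope $-(1+o(1))\eps^{-2}$ at all levels $L+O(1)$. On shrinking balls, $m$ is asymptotically proportional to $\gamma$. Thus, for each $r\in\R$,
\[
\frac cp\,m\big(B_{s_n+r\eps^2}(x_n)\big)=\int_{H_N}h_n\big(r-\tfrac12|z|^2\big)dz\longrightarrow e^r,
\]
where $h_n(r):=\frac{c\,\eps^N}p\gamma''\{\frac12|y''-x_n''|^2<s_n+r\eps^2\}$. The integral is $(2\pi)^{N/2}$ times the $(N/2)$-fold primitive, from $-\infty$, of the nondecreasing function $h_n$. All these primitives are convex, so the convergence can be differentiated $N/2$ times. We obtain $h_n(r)\to(2\pi)^{-N/2}e^r$.

Under the probability measure $\frac cpm$ on $B_{s_n}(x_n)$, the vector $z=(y'-x_n')/\eps$ has density $h_n(-|z|^2/2)$. It therefore converges in total variation to a standard normal vector. Given $y''$ and $|z|$, the weight $\omega^\circ$ is constant and $z$ is uniform on a sphere. So $f(\tau\cdot z)$ may be replaced by its average over that sphere. For a standard normal $z\in H_N$, this average tends to $\E f(\xi)$ in probability as $N\to\infty$. Let $n$, and then $N$, tend to infinity.
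\end{proof}

It is convenient to use the unscaled energies $V_q(u):=\frac1{nk}\sum_{\{i,j\}\in E_n}|u_i-u_j|^q$.

\begin{proposition}\label{pointwise}
With probability one, $|E_n|/(nk)-\bar\beta_n\to0$, and for all $\varphi\in\cC_0$,
\[
\cE_{n,q}(\varphi)\to\int|\nabla\varphi|^qd\nu,\qquad\int\varphi\,d\hat\nu_n\to\int\varphi\,d\nu .
\]
\end{proposition}

\begin{proof}
Fix $\varphi$, a function of $x'\in H_N$, and put $h(x,y):=|\varphi(y)-\varphi(x)|/\eps\le C\bar t^{1/2}$. By Lemma \ref{balls}(i)--(iii),
\[
\nu\big(h(x,\cdot)>r\mid\cB(x)\big)\le Ce^{-cr^2/\Theta(x)},\qquad\Theta(x):=\min\{(1+|x'|^2)\bar t/t(x),\bar t\}.
\]
By Lemma \ref{scales}, $c\le\Theta\le n^{o(1)}$ and $\Theta$ is bounded in $L^2(\nu)$. Let $f_n(x):=\frac1p\int\omega h^q\,d\nu(y)$, so that $f_n\le C\Theta$. Conditionally on $\x_i$, Bernstein's inequality for subexponential variables shows that w.o.p.
\[
\Big|\frac1k\sum_{j\ne i}\omega(\x_i,\x_j)h(\x_i,\x_j)^q-f_n(\x_i)\Big|\le C\eta\,\Theta(\x_i).
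\]
Applying Hoeffding's inequality to the averages of $f_n(\x_i)$ and $\Theta(\x_i)$, we find that $\frac1{nk}\sum_{i\ne j}\omega h^q=\int f_n\,d\nu+o(1)$ almost surely.

By Taylor's formula, the tail bound on $h$, (R) and Lemma \ref{local}(ii), we have $f_n-\sigma_q\beta_n|\nabla\varphi|^q\to0$ in $\nu$-probability. Uniform integrability and Lemma \ref{local}(i) give $\int f_n\,d\nu=\sigma_q\bar\beta_n\int|\nabla\varphi|^qd\nu+o(1)$. This holds for both $G^+$ and $G^-$, so
\[
\eps^{-q}V_q(\varphi)=\sigma_q\bar\beta_n\int|\nabla\varphi|^qd\nu+o(1).
\]
The same concentration argument gives $\frac1{nk}\sum_{i\ne j}\omega(\x_i,\x_j)\varphi(\x_i)=\bar\beta_n\int\varphi\,d\nu+o(1)$. With $\varphi=1$, this shows that $G^\pm$, and hence $G_n$, have $(\bar\beta_n+o(1))nk$ edges. Replacing $\varphi(\x_i)$ by $\frac12(\varphi(\x_i)+\varphi(\x_j))$ costs $O(\eps)$, and gives the claim on $\hat\nu_n$.
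\end{proof}

\subsection{The semi-discrete energy}
From now on $p=p^-$. Fix an integer $M\ge2$ and put
\[
\delta:=1/M,\qquad\omega_\delta(x,y):=\omega(x,y)+\delta\one_{\cB(x)}(y).
\]
Let $S\subset\{1,\dots,n\}$ be a residue class modulo $M$, let $T$ be its complement, and let $T(x):=\{j\in T:\x_j\in\cB(x)\}$. For $u\in\R^T$ and $x\in H$ define
\[
F_q(x,u):=\min_{a\in\R}\frac1k\sum_{j\in T}\omega_\delta(x,\x_j)|u_j-a|^q .
\]
The weights lie in $[\delta,2]$ for $j\in T(x)$ and vanish otherwise.

We now construct an interpolation operator. Define $s_1(x)>s_2(x)$ by $\Phi(x,s_1)=L+\log(2\rho_{\max})$ and $\Phi(x,s_2)=\Phi(x,s_1)+1$. The radii $\sqrt{2s_i}$ are $1$-Lipschitz in $x$, and $B_{s_1}(x)\subset\cB(x)$. With $c_0:=\rho_{\min}/(20\rho_{\max})$, set
\[
\psi_j(x):=\min\Big\{1,\frac{(s_1(x)-\frac12|x-\x_j|^2)_+}{s_1(x)-s_2(x)}\Big\},\qquad
Iu(x):=\frac{\sum_{j\in T}\psi_j(x)u_j}{\max\{\sum_{j\in T}\psi_j(x),\,c_0k\}} .
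\]
The function $Iu$ is bounded and locally Lipschitz. Let $Z(x)$ be the supremum of $|\sum_{j\in T}\alpha_j\nabla\psi_j(x)|_{t(x)}$ over $\sum\alpha_j^2\le1$. For a large constant $C_0$, define the good set
\[
\cG:=\Big\{x:\ \sum_{j\in T}\psi_j(x)>c_0k,\quad|T(x)|\le2k,\quad Z(x)^2\le C_0k\Big\}.
\]

\begin{lemma}\label{good}
W.o.p., $\int_{\cG^c}(1+Z^2)\,d\gamma\le n^{-20}$.
\end{lemma}

\begin{proof}
By Fubini's theorem and the inequalities of Cauchy--Schwarz and Markov, it suffices to show that $x\in\cG$ w.o.p.\ and $\E Z(x)^4\le Cn^2$, uniformly for a.e.\ $x$. The first two conditions in $\cG$ hold w.o.p.\ by Bernstein's inequality.

Put $t=t(x)$. Apply Lemma \ref{balls} to the two balls $B_{s_i}(x)$, obtaining $b_i$ and $\bar y_i$. The subgradient inequality shows that $\nabla s_i=x-b_i$. So $\nabla\psi_j$ is either zero or equal to
\[
\frac{(1-\psi_j)(\x_j-b_1)+\psi_j(\x_j-b_2)}{s_1-s_2}.
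\]
By Lemma \ref{balls}(i), $s_1-s_2=(1+o(1))/t$. The balls are nested and their measures have ratio $e$. Hence Lemma \ref{balls}(ii) shows that $b_1,b_2,\bar y_1,\bar y_2$ are within $Ct^{-1/2}$ of one another. Condition on the set of $j\in T$ with $\x_j\in B_{s_1}(x)$, and let $n_1$ be its size. Since $|h|_t\le t^{-1/2}|h|$, we get
\[
Z(x)\le C\sqrt{n_1}+C\sup_{\alpha\in\mathbb S^{n_1-1}}\Big|\sum_j\alpha_j\Xi(\x_j)\Big|,\qquad\Xi(y):=\sum_l\sqrt{ta_l}\,\big(e_l\cdot(y-\bar y_1)\big)e_l .
\]

Suppose first that these $n_1$ points have law $\gamma(\,\cdot\mid B_{s_1}(x))$. For a fixed unit vector $\alpha$, Lemma \ref{balls}(iv) gives
\[
\E\exp\Big(h\cdot\sum_j\alpha_j\Xi(\x_j)\Big)\le\exp\Big(C\sum_la_l^2(h\cdot e_l)^2\Big).
\]
Integrate over $h$ with finitely many independent normal coordinates of small constant variance, and let their number grow. This yields $\E\exp(c|\sum_j\alpha_j\Xi(\x_j)|^2)\le e^{A(t)}$. By Lemma \ref{scales}(ii), $A(t)\le4\log n\le k$.

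Passing to the true law of the points costs a factor $(\rho_{\max}/\rho_{\min})^{n_1}$. A union bound over a $\frac12$-net of $\mathbb S^{n_1-1}$ costs a factor $5^{n_1}$. Therefore $Z(x)^2\le C(n_1+k+r)$ with conditional probability at least $1-e^{-r}$, for every $r>0$. Both claims follow.
\end{proof}

On $\cG$, the value $Iu$ is an average of the $u_j$, $j\in T(x)$, with weights at most $C/k$. There we also have $\nabla Iu=\sum_j(u_j-Iu)\nabla\psi_j/\sum_j\psi_j$. Thus
\begin{equation}\label{onG}
\frac1k\sum_{j\in T(x)}|u_j-Iu(x)|^q\le CF_q(x,u),\qquad|\nabla Iu(x)|^2_{t(x)}\le CF_2(x,u)\qquad(x\in\cG).
\end{equation}
For a.e.\ $x\in H$ we have the cruder bounds
\begin{equation}\label{offG}
|Iu(x)|\le\|u\|_\infty,\qquad|Iu(x)|^q\le\frac Ck\sum_{j\in T(x)}|u_j|^q,\qquad|\nabla Iu(x)|_{t(x)}\le C\sqrt n\,Z(x)\|u\|_\infty .
\end{equation}

The \emph{semi-discrete energy} $Q_q$ and the reference energy $R_q$ are
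\[
Q_q(u):=\int_\cG F_q(x,u)\,d\nu(x),\qquad R_q(u):=Q_q(u)+\frac1{nk}\sum_{i\in T}\sum_{j\in T(\x_i)}|u_i-u_j|^q .
\]
Both depend only on the points indexed by $T$. The second term of $R_q$ is there to control points that are rarely chosen as neighbors, and that $Q_q$ therefore hardly sees. For $j\in T$ let
\[
\pi_j:=\frac1k\,\nu\{x:\x_j\in\cB(x)\},\qquad\bar\pi_j:=\pi_j+\frac1n .
\]
We regard $\bar\pi$ as a measure on $T$.

\begin{lemma}\label{norms}
W.o.p., for all $v$ and for $q\in\{1,2\}$,
\begin{gather}
c\|Iv\|^q_{L^q(\gamma)}\le\|v\|^q_{L^q(\bar\pi)}\le C\big(R_q(v)+\|Iv\|^q_{L^q(\gamma)}\big),\label{n1}\\
\|v\|^q_{L^q(\nu_n)}\le C\big(V_q(v)+\|v\|^q_{L^q(\bar\pi)}\big),\qquad\|v\|^q_{L^q(\bar\pi)}\le C\big(V_q(v)+\|v\|^q_{L^q(\nu_n)}\big).\label{n2}
\end{gather}
Consequently, the following holds with probability one. If $V_q(u_n)\to0$, then $u_n\to u$ in $TL^q$ if and only if $Iu_n\to u$ in $L^q(\gamma)$.
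\end{lemma}

\begin{proof}
Let $d_j:=\#\{i\le n:j\in T(\x_i)\}$. By Bernstein's inequality, w.o.p., for all $i\le n$ and $j\in T$,
\[
k/4\le|T(\x_i)|\le2k,\qquad d_j\le2nk\pi_j+\eta k,\qquad nk\pi_j\le2d_j+\eta k .
\]
Sum the inequality $|v_i|^q\le2|v_i-v_j|^q+2|v_j|^q$ over all pairs with $j\in T(\x_i)$. This gives the first part of \eqref{n2}. Exchanging $v_i$ and $v_j$ gives the second. Summing only over $i\in T$ gives
\[
\frac1n\sum_{i\in T}|v_i|^q\le CR_q(v)+C\sum_{j\in T}\Big(\pi_j+\frac\eta n\Big)|v_j|^q .
\]
By \eqref{onG} and Lemma \ref{good},
\[
\sum_{j\in T}\pi_j|v_j|^q=\int\frac1k\sum_{j\in T(x)}|v_j|^q\,d\nu\le CQ_q(v)+C\|Iv\|_{L^q(\gamma)}^q+Cn^{-20}\sum_{j\in T}|v_j|^q .
\]
The terms with factors $\eta/n$ and $n^{-20}$ can be absorbed, which proves the upper bound in \eqref{n1}. The lower bound follows from \eqref{offG}.

For $\varphi\in\cC_0$, Proposition \ref{pointwise} gives $V_q(\varphi)\to0$. Also $I\varphi\to\varphi$ in $L^q(\gamma)$, because each ball $\cB(x)$ shrinks to $x$. The last statement follows by applying \eqref{n1} and \eqref{n2} to $v=u_n-\varphi$ and using \eqref{TL}.
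\end{proof}

The next estimate bounds the influence of a single point $x$. Its proof uses the classical truncation method for Sobolev inequalities; see \cite{BGL}.

\begin{lemma}\label{leverage}
W.o.p., for all $u\in\R^T$,
\[
\sup_{x\in\cG}F_2(x,u)\le C\frac nkR_2(u),\qquad\max_{i,j\in T}|u_i-u_j|^2\le Cn\,R_2(u).
\]
\end{lemma}

\begin{proof}
By \eqref{onG}, \eqref{offG} and Lemma \ref{good}, we have $\cD(Iv)\le CQ_2(v)+Cn^{-18}\|v\|^2_{L^2(\bar\pi)}$. Combine this with \eqref{nash} and \eqref{n1}, and absorb the last term. For $1\le r\le s_0n/k$ we get
\[
\|v\|^2_{L^2(\bar\pi)}\le C\sqrt r\,R_2(v)+C\frac n{rk}\|v\|^2_{L^1(\bar\pi)} .
\]
Take $r$ to be a large constant multiple of $2^i$ and use the Cauchy--Schwarz inequality. For some $c_1>0$ and all integers $i\ge0$,
\begin{equation}\label{dFK}
\bar\pi\{v\ne0\}\le2^ik/n\le c_1\quad\Longrightarrow\quad\|v\|^2_{L^2(\bar\pi)}\le C2^{i/2}R_2(v).
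\end{equation}
Add a constant to $u$ so that $\int Iu\,d\gamma=0$. In the same way, the last claim of Proposition \ref{FK} gives $\|u\|^2_{L^2(\bar\pi)}\le C\frac nkR_2(u)$.

Let $i_*$ be the largest integer with $2^{i_*}k/n\le c_1$. For $0\le i\le i_*$, let $h_i$ be the least $h\ge0$ such that $\bar\pi\{|u|>h\}\le2^ik/n$. If $h_i>0$, then $\bar\pi\{|u|\ge h_i\}\ge2^ik/n$. In particular, $h_{i_*}^2\le C\frac nkR_2(u)$. Composition with a $1$-Lipschitz function does not increase $R_2$. So \eqref{dFK}, applied to $(|u|-h_i)_+$, yields
\[
(h_{i-1}-h_i)^2\le C2^{-i/2}\frac nkR_2(u),\qquad1\le i\le i_* .
\]
Summing the square roots, we obtain $h_0^2\le C\frac nkR_2(u)$. For any $T'\subset T$ with $|T'|\le2k$, one more use of \eqref{dFK} gives
\[
\frac1n\sum_{j\in T'}u_j^2\le\frac{4k}nh_0^2+2\|(|u|-h_0)_+\|^2_{L^2(\bar\pi)}\le CR_2(u).
\]
Take $T'=T(x)$ for the first claim, and $T'=\{i,j\}$ for the second.
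\end{proof}

We can now compare the semi-discrete and graph energies. Write $Q_q^S$ to show the dependence on the residue class.

\begin{proposition}\label{sparse}
W.o.p., for all $u:X_n\to\R$ and for $q\in\{1,2\}$,
\[
\frac1M\sum_SQ_q^S(u)\le(1+2\delta+C\sqrt\eta)\,V_q(u).
\]
\end{proposition}

\begin{proof}
We will show that for each $S$, w.o.p.,
\begin{equation}\label{samp}
\frac1{|S|}\sum_{i\in S}\one_\cG(\x_i)F_q(\x_i,u)\ge Q_q(u)-C\sqrt\eta\,R_q(u)\qquad\text{for all }u .
\end{equation}
This suffices. Indeed, choosing $a=u_i$ in $F_q(\x_i,u)$ and using $G^-\subset G_n$ gives $\sum_S\sum_{i\in S}F_q(\x_i,u)\le(1+2\delta)nV_q(u)$. Moreover, $R_q\le Q_q+2V_q$ and $|S|=n/M+O(1)$.

Condition on the points indexed by $T$, and assume the conclusion of Lemma \ref{leverage}, which involves only those points. The points $\x_i$, $i\in S$, remain i.i.d.\ with law $\nu$.

\textbf{Step 1: $q=2$.} The form $R_2$ defines an inner product on $\R^T$ modulo constants. Let $P_x$ be the operator representing the quadratic form $\one_\cG(x)F_2(x,\cdot)$ in this inner product. Then $0\le P_x\le C\frac nk\mathrm{Id}$ and $\int P_x\,d\nu\le\mathrm{Id}$. Let $\varsigma_i$ be independent random signs. Fact (F3) applies to $\varsigma_iP_{\x_i}/|S|$ with $a,v\le C/k$. Put $l:=\lceil\eta^2k\rceil\gg\log n$. Integrating the tail bound gives
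\begin{equation}\label{rad}
\bigg\|\sup_{R_2(u)\le1}\Big|\frac1{|S|}\sum_{i\in S}\varsigma_i\one_\cG(\x_i)F_2(\x_i,u)\Big|\bigg\|_{L^l(\P)}\le C\sqrt{l/k}\le C\eta .
\end{equation}
By symmetrization and Markov's inequality, \eqref{samp} holds with probability at least $1-e^{-l}$.

\textbf{Step 2: $q=1$.} The minimum defining $F_1$ is attained at a weighted median, so $F_1(x,u)=\int_\R F_1(x,\one_{u>s})\,ds$. Every term in \eqref{samp} thus satisfies a coarea formula. It is enough to treat $u=\one_A$ with $\emptyset\ne A\subsetneq T$.

For $x\in\cG$, let $W_x:=\frac1k\sum_{j\in T}\omega_\delta(x,\x_j)$, and let $\theta$ be the fraction of this weight carried by $A$. Then $F_2(x,\one_A)=W_x\theta(1-\theta)$ and $F_1(x,\one_A)=W_x\min\{\theta,1-\theta\}$. Consequently $R_2(\one_A)\le R_1(\one_A)$, and
\[
F_1(x,\one_A)=W_x\,\chi\big(F_2(x,\one_A)/W_x\big),\qquad\chi(s):=\tfrac12\big(1-\sqrt{1-4s}\big).
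\]
The function $\tilde\chi:=\min\{\chi,\frac12(1-\sqrt\eta)\}$ is $\eta^{-1/2}$-Lipschitz on $[0,\frac14]$, and $(1-\sqrt\eta)\chi\le\tilde\chi\le\chi$.

Fix $r>0$, and consider the functions $x\mapsto\one_\cG(x)W_x\tilde\chi(F_2(x,\one_A)/W_x)$ with $R_2(\one_A)\le r$. By (F4), \eqref{rad} and Markov's inequality, with probability at least $1-e^{-l}$ all their empirical means over $S$ are within $C\sqrt\eta\,r$ of their $\nu$-integrals. By Lemma \ref{leverage} and the definition of $R_2$, we have $c/n\le R_2(\one_A)\le Cn$. A union bound over $O(\log n)$ dyadic values of $r$ proves \eqref{samp}.
\end{proof}

\subsection{Proof of $\Gamma$-convergence}

\begin{proof}[Proof of the liminf inequality in Theorem \ref{thmgamma}]
Let $u_n\to u$ in $TL^q$. Passing to a subsequence, we may assume that $\cE_{n,q}(u_n)$ has a finite limit and that $\bar\beta_n\to\beta\in[\frac12,1]$. Note that $\|u_n\|_\infty\le Cn$. We claim that for all fixed $M$, $S$ and $N$,
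\begin{equation}\label{claim}
\liminf_n\eps^{-q}Q^S_q(u_n)\ge(1-\delta)\,\sigma_q\,\beta\,\cE_q^N(u;\rho).
\end{equation}
By Propositions \ref{pointwise} and \ref{sparse}, the claim implies $\lim_n\cE_{n,q}(u_n)\ge\frac{1-\delta}{1+2\delta}\cE_q^N(u;\rho)$. Letting $M\to\infty$ and using Lemma \ref{relax} then finishes the proof. The random events used below form a countable family and do not depend on $(u_n)$.

\textbf{Step 1: a kernel along lines.} Fix a unit vector $\tau$ from a countable dense subset of the sphere of $H_N$. Fix also a nonzero, odd, continuous, compactly supported $g:\R\to\R$ with $g\ge0$ on $[0,\infty)$. Set
\[
\sigma_1(g):=\frac{\E[\xi g(\xi)]}{\|g\|_\infty},\qquad\sigma_2(g):=\frac{\E[\xi g(\xi)]^2}{\E[g(\xi)^2]} .
\]
We take $g$ from a countable family over which $\sup_g\sigma_q(g)=\sigma_q$.

For $x,y\in H$ put $z:=\tau\cdot(y-x)/\eps$. Let $x_y:=x+\eps z\tau$ be the projection of $y$ on the line $x+\R\tau$. For $r\ge0$ define
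\[
W(r):=\begin{cases}\min_\pm\omega_\delta(x_y\pm\eps r\tau,y)&\text{if }y\in\cB(x_y+\eps r'\tau)\text{ for all }|r'|\le r,\\0&\text{otherwise.}\end{cases}
\]
This function depends on $x$ only through the line. Hence $\kappa(x,y):=\int_{|z|}^\infty g(r)W(r)\,dr$ is Lipschitz in $x$ along the line, and $\kappa':=\eps\,\partial_\tau\kappa=g(z)W(|z|)$ almost everywhere on it. We take the last expression as the definition of $\kappa'$. By construction,
\begin{equation}\label{kappa}
0\le\kappa(x,y)\le C\one_{\cB(x)}(y),\qquad|\kappa'(x,y)|\le|g(z)|\,\omega_\delta(x,y).
\end{equation}
We show that if $x=x_n$ is a regular sequence, then
\begin{equation}\label{three}
\frac1p\int\big(\kappa',\ \kappa,\ g(z)^2\omega_\delta\big)\,d\nu(y)=(\beta_n(x_n)+\delta)\,\big(0,\ \E[\xi g(\xi)],\ \E[g(\xi)^2]\big)+o(1).
\end{equation}

The third component is given by Lemma \ref{local}(ii). For the other two, let $c=c_N(\lim x_n)$. Write $dm(y)=\eps\,dz\,dm^\perp(y^\perp)$, where $y^\perp$ is the component of $y$ orthogonal to $\tau$. Define $W^\circ$ as we defined $W$, with $U^\circ$ in place of $U$. The quantity $a=U^\circ(x_y+\eps r\tau,y)$ depends only on $y^\perp$ and $|r|$, and increases with $|r|$. It follows that $W^\circ=W^\circ(y^\perp,r)$, and that $W^\circ(y^\perp,|z|)=\omega_\delta^\circ(x,y)$.

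For $z$ and $r$ in a fixed bounded interval, $|W-W^\circ|$ is at most the right side of \eqref{stab}, with this $a$ and with $\zeta=o(1)$. That bound has integral $o(1)$ against $\frac cp\eps\,dr\,dm^\perp$. We may therefore replace $W$ and $\nu$ by $W^\circ$ and $c\,m$. The first component then vanishes, because $g$ is odd. For the second, Fubini's theorem gives
\[
\int_\R\int_{|z|}^\infty g(r)W^\circ(y^\perp,r)\,dr\,dz=\int_\R zg(z)W^\circ(y^\perp,|z|)\,dz ,
\]
and we conclude by \eqref{stab} and Lemma \ref{local}(ii) with $f(z)=zg(z)$.

\textbf{Step 2: a second interpolation.} Write $\kappa_j=\kappa(x,\x_j)$ and $\kappa_j'=\kappa'(x,\x_j)$, and define
\[
Ju(x):=\frac{\sum_{j\in T}\kappa_ju_j}{\max\{\sum_{j\in T}\kappa_j,\ \frac14\delta k\,\E[\xi g(\xi)]\}} .
\]
Consider the sums $\frac1k\sum_{j\in T}$ of the three integrands in \eqref{three}, evaluated at $y=\x_j$. Let $\mathcal N$ consist of $\cG^c$ and of all $x$ at which one of these sums differs from its expectation by more than $\eta$. The integrands are bounded and supported in $\cB(x)$. So Bernstein's inequality, Fubini's theorem and Lemma \ref{good} give $\gamma(\mathcal N)\le2n^{-20}$ w.o.p.

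We pass to a subsequence realizing the liminf in \eqref{claim}. We then pass to a further subsequence along which $\gamma''$-a.e.\ fiber $H_N+x''$ has the following properties:
\begin{itemize}
\item convergent sequences in the fiber are regular (by (R));
\item the section of $\mathcal N$ eventually has $\gamma'$-measure at most $n^{-18}$ (by the Borel--Cantelli lemma);
\item $Iu_n\to u$ in $L^q(\gamma')$ (by Lemma \ref{norms});
\item $\one_\cG F_q(\cdot,u_n)\to0$ in $L^1(\gamma')$ (by Proposition \ref{sparse}).
\end{itemize}
Fix such a fiber. Then \eqref{three} holds locally uniformly in $x'$. Recall that $|T|p/k\to1-\delta$. Let $x\notin\mathcal N$, with $x'$ in a fixed bounded set, and let $a$ be a minimizer in $F_q(x,u_n)$. For large $n$ the denominator of $J$ equals $\sum_j\kappa_j$. Hence $|Ju_n-a|^q\le CF_q(x,u_n)$, and
\[
\eps\,\partial_\tau Ju_n=\frac{\sum_j\kappa_j'\,(u_n(\x_j)-a)+(a-Ju_n)\sum_j\kappa_j'}{\sum_j\kappa_j}.
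\]
Here $\sum_j\kappa_j'=o(k)$. Estimate the first sum by \eqref{kappa} and H\"older's inequality, and use \eqref{three}. This gives
\begin{equation}\label{sharp}
\eps^{-q}F_q(x,u_n)\ge(1-o(1))(1-\delta)\,\sigma_q(g)\,(\beta_n(x)+\delta)\,|\partial_\tau Ju_n(x)|^q .
\end{equation}
At the same points, $|Ju_n-Iu_n|^q\le CF_q(x,u_n)$. On $\mathcal N$ we use $|Ju_n|+|\partial_\tau Ju_n|\le Cn^3$, so that $\mathcal N$ contributes $o(1)$ to the integrals below. In particular, $Ju_n\to u$ in $L^q_{\rm loc}(H_N)$.

\textbf{Step 3: the limit on a fiber.} Consider the measures $\mathfrak e_n:=\eps^{-q}\one_\cG F_q(x,u_n)\,c_N(x)\,dx'$ on the fiber. Take any subsequence along which their masses are bounded. By \eqref{beta} and the Arzel\`a--Ascoli theorem, along a further subsequence $\mathfrak e_n\to\mathfrak e$ vaguely and $\beta_n\to\beta_\infty$ locally uniformly, with $\beta_\infty$ continuous.

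Integrate \eqref{sharp} against $c_N$ times a nonnegative continuous function of compact support, and use lower semicontinuity. We obtain the inequality of measures
\[
\mathfrak e\ge(1-\delta)\,\sigma_q(g)\,(\beta_\infty+\delta)\,c_N|\partial_\tau u|^q .
\]
This holds for all $g$ and $\tau$ in our countable families. So $u(\cdot,x'')$ is locally $BV$ or locally $W^{1,2}$, according as $q=1$ or $q=2$. Let $\mathfrak m_{x''}$ be the measure $c_N|\nabla'u|^q$ on the fiber. Taking the supremum of the densities with respect to $\mathfrak m_{x''}$, we find $\mathfrak e\ge(1-\delta)\sigma_q(\beta_\infty+\delta)\mathfrak m_{x''}$.

In particular, $\liminf_n\mathfrak e_n(H_N)\ge c\,\mathfrak m_{x''}(H_N)$, and Fatou's lemma gives $\cE^N_q(u;\rho)<\infty$. Since the subsequence was arbitrary, we also have, for a.e.\ $x''$,
\[
\liminf_n\Big[\mathfrak e_n(H_N)-(1-\delta)\sigma_q\int\beta_n\,d\mathfrak m_{x''}\Big]\ge0 .
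\]

\textbf{Step 4: integration over the fibers.} Let $\mathfrak m:=\int\mathfrak m_{x''}\,d\gamma''$. This is a finite measure on $H$ of mass $\cE_q^N(u;\rho)$. The bracket above is bounded below by the integrable function $-\mathfrak m_{x''}(H_N)$. By Fatou's lemma,
\[
\liminf_n\Big[\eps^{-q}Q_q(u_n)-(1-\delta)\sigma_q\int\beta_n\,d\mathfrak m\Big]\ge0 .
\]
It remains to show that $\int\beta_n\,d\mathfrak m\to\beta\,\mathfrak m(H)$. By \eqref{beta} we may replace $\beta_n$ by $\beta_n^\circ(x'',c_N(x))$. These functions are uniformly bounded and equicontinuous in $x'$. Hence mollifying $\mathfrak m$ in $x'$ changes their integrals by an arbitrarily small amount, uniformly in $n$. The mollified measure is absolutely continuous with respect to $\gamma$, so Lemma \ref{local}(i) applies to it. This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of the limsup inequality in Theorem \ref{thmgamma}]
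By the definition of $\cE_q$ and the density of $\cC_0$, there are $\varphi_l\in\cC_0$ with $\varphi_l\to u$ in $L^q(\nu)$ and $\int|\nabla\varphi_l|^qd\nu\to\cE_q(u)$. Proposition \ref{pointwise} and a diagonal argument produce a recovery sequence $(u_n)$.

Now let $q=1$ and $u=\one_A$, and fix $0<\zeta<\frac12$. By the coarea formula there are $s_n\in(\zeta,1-\zeta)$ with $\cE_{n,1}(\one_{u_n>s_n})\le\cE_{n,1}(u_n)/(1-2\zeta)$. Since $|\one_{u_n(x)>s_n}-\one_A(y)|\le|u_n(x)-\one_A(y)|/\zeta$, these indicators converge to $\one_A$ in $TL^1$. Let $\zeta\to0$ along a diagonal sequence.
\end{proof}

\subsection{Proof of compactness}

\begin{proof}[Proof of Theorem \ref{thmcomp}]
Take $M=2$ and one class $S$. We have $\|u_n\|_\infty\le Cn$, and Proposition \ref{sparse} gives $Q_q(u_n)\le CV_q(u_n)\le C\eps^q$. By Lemma \ref{norms}, $(Iu_n)$ is bounded in $L^q(\gamma)$, and it suffices to show that it is precompact there. We first find functions $f_n$ with
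\begin{equation}\label{fn}
\|f_n-Iu_n\|_{L^q(\gamma)}\to0,\qquad\int|\nabla f_n|^q_{t(x)}\,d\gamma\le C\eps^q .
\end{equation}
In both cases below, the contribution of $\cG^c$ is $O(n^{-10})=o(\eps^2)$, by \eqref{offG} and Lemma \ref{good}.

If $q=2$, take $f_n=Iu_n$ and use \eqref{onG}. If $q=1$, let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ on $[0,\frac13]$ and to $1$ on $[\frac23,1]$. For $A\subset T$ and $x\in\cG$, \eqref{onG} gives $\min\{I\one_A,1-I\one_A\}\le CF_1(x,\one_A)$ and $|\nabla I\one_A|_{t(x)}\le C$. Hence
\[
|\chi(I\one_A)-I\one_A|+|\nabla\chi(I\one_A)|_{t(x)}\le CF_1(x,\one_A).
\]
By the coarea formula for $F_1$, the function $f_n:=-a+\int_{-a}^a\chi(I\one_{u_n>s})\,ds$, with $a=\|u_n\|_\infty$, satisfies \eqref{fn}.

Fix $N$. Since $t(x)\le e\eps^{-2}$, as soon as $\eps^2\le\lambda_N$ we have
\[
\eps^{-2}|h|^2_{t(x)}\ge c\big(|h'|^2+\lambda_N^{-1}|\mathsf C^{1/2}h''|^2\big)
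\]
with a universal $c$. So the averages $\bar f_n(x'):=\int f_n\,d\gamma''$ are bounded in $W^{1,q}(\gamma')$, and hence precompact in $L^q(\gamma')$. The Poincar\'e inequality for $\gamma''$ gives $\limsup_n\|f_n-\bar f_n\|_{L^q(\gamma)}\le C\sqrt{\lambda_N}$, with $C$ independent of $N$. As $\lambda_N\to0$, the sequence $(f_n)$ is totally bounded.
\end{proof}

\subsection{Convergence of cuts and spectra}
The proofs of Theorems \ref{thmgamma} and \ref{thmcomp} apply equally along subsequences, and we use them in that form.

\begin{proof}[Proof of Theorem \ref{thmcut}]
The number $\Ch_n/(\sigma_1\eps)$ is the minimum of $\cE_{n,1}(\one_A)/\min\{\nu_n(A),\nu_n(A^c)\}$. By Theorem \ref{thmgamma}(ii), its limsup is at most $\Ch(\nu)$, which is finite.

Let $A_n$ be optimal. After taking complements we may assume $\nu_n(A_n)\le\frac12$. The functions $v_n:=\one_{A_n}/\nu_n(A_n)$ have unit norm and bounded energy, so they are precompact in $TL^1$. If $\nu_n(A_n)\to0$ along a subsequence, then $\liminf\|v_n-\varphi\|_{L^1(\nu_n)}\ge1$ along it for every bounded $\varphi$. This contradicts \eqref{TL}, so $\inf_n\nu_n(A_n)>0$. Thus $(\one_{A_n})$ is precompact, and each limit point is an indicator $\one_A$ with $0<\nu(A)\le\frac12$. Along the corresponding subsequence, Theorem \ref{thmgamma}(i) gives
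\[
\Ch(\nu)\le\Per(A)/\nu(A)\le\liminf\Ch_n/(\sigma_1\eps)\le\Ch(\nu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmspec}]
The two matrices represent the form $\cE_{n,2}$ in $L^2(\nu_n)$ and in $L^2(\hat\nu_n)$, respectively. Every vertex selects exactly $k$ neighbors, so
\[
\tfrac12\|v\|^2_{L^2(\nu_n)}\le\|v\|^2_{L^2(\hat\nu_n)}\le3\|v\|^2_{L^2(\nu_n)}+4V_2(v).
\]
Apply this to $v=u_n-\varphi$ with $\varphi\in\cC_0$, and use Proposition \ref{pointwise}. It follows that the $L^2(\hat\nu_n)$ inner products of $TL^2$-convergent sequences of bounded energy converge to the $L^2(\nu)$ inner products of their limits. We can therefore treat the two cases together. Denote the eigenvalues by $\mu^n_l$.

By Proposition \ref{pointwise} and polarization, the energies and inner products converge on the span of any finitely many elements of $\cC_0$. Since $\cC_0$ is dense in the domain of $\cE_2$, the min-max principle gives $\limsup_n\mu_l^n\le\mu_l$.

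By Theorem \ref{thmcomp} and a diagonal argument, any subsequence has a further one along which the eigenvectors converge to orthonormal functions $u^1,u^2,\dots$, and $\mu^n_l\to\mu_l^\infty\le\mu_l$ for each $l$. Theorem \ref{thmgamma}(i) gives $\cE_2(u^l)\le\mu_l^\infty$. Suppose inductively that $u^1,\dots,u^{l-1}$ are eigenfunctions for $\mu_1,\dots,\mu_{l-1}$. As $u^l$ is orthogonal to them, $\cE_2(u^l)\ge\mu_l$, with equality only if $u^l$ is an eigenfunction for $\mu_l$. Hence it is one, and $\mu_l^\infty=\mu_l$.
\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{relax}]
Let $h$ be a continuous weight bounded above and below by positive constants. The functional $\cE^N_q(\cdot;h)$ is additive in $h$. It is lower semicontinuous in $L^q(\gamma)$, by the finite dimensional case and Fatou's lemma. On $\cC$ it is at most $\int h|\nabla\varphi|^qd\gamma$. This gives $\cE_q\ge\cE_q^N(\cdot;\rho)$.

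Conversely, suppose $\sup_N\cE_q^N(u;\rho)<\infty$. Then $s:=\sup_N\cE_q^N(u;1)$ is finite. The conditional expectations $u^N:=\int u\,d\gamma''$ converge to $u$ in $L^q(\gamma)$, and Jensen's inequality gives $\int_{H_N}\mathfrak g_N|\nabla u^N|^q\le s$. Truncating, cutting off and mollifying in $H_N$, we find $\varphi_l\in\cC$ with $\varphi_l\to u$ and $\limsup_l\int|\nabla\varphi_l|^qd\gamma\le s$. Put $a=2\rho_{\max}$. For every $N$,
\[
\limsup_l\int\rho\,|\nabla\varphi_l|^qd\gamma\le as-\cE_q^N(u;a-\rho)=a\big(s-\cE_q^N(u;1)\big)+\cE_q^N(u;\rho).
\]
The first term on the right is arbitrarily small for a suitable $N$.
\end{proof}

\begin{proof}[Proof of the claim in Example \ref{exgauss}]
The Gaussian isoperimetric inequality (see \cite{BGL}) implies
\[
\int|\mathsf C^{1/2}\nabla\varphi|\,d\gamma\ge\sqrt{2/\pi}\,\min_a\|\varphi-a\|_{L^1(\gamma)},\qquad\varphi\in\cC .
\]
Since $|\mathsf C^{1/2}h|\le\sqrt{\lambda_1}|h|$, we get $\Ch(\gamma)\ge\sqrt{2/(\pi\lambda_1)}$. The stated half-spaces attain this value.

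Let $A$ be optimal, and choose $\varphi_l\in\cC$ with $\varphi_l\to\one_A$ and $\int|\nabla\varphi_l|\,d\gamma\to\Per(A)$. The inequality above forces
\[
\int\big(|\nabla\varphi_l|-\lambda_1^{-1/2}|\mathsf C^{1/2}\nabla\varphi_l|\big)\,d\gamma\to0 .
\]
Let $N$ be the multiplicity of $\lambda_1$. The integrand is at least $c|\nabla''\varphi_l|^2/|\nabla\varphi_l|$, so $\int|\nabla''\varphi_l|\,d\gamma\to0$ by the Cauchy--Schwarz inequality. By (F1), $\one_A$ depends only on $x'$. By Lemma \ref{relax}, $A$ then attains the Cheeger constant of the isotropic Gaussian measure on $H_N$. The Gaussian isoperimetric profile is strictly concave, so $\gamma(A)=\frac12$ and $A$ is an equality case of the isoperimetric inequality. These cases are exactly the half-spaces, up to null sets \cite{CK}.
\end{proof}

\end{document}
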